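\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\lh}{\hat\lambda^2}

\begin{document}

\begin{center}
{\bf\Large Radiative Yukawa Couplings for Supersymmetric\\[3mm]
Higgs Singlets Beyond One Loop}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf ABSTRACT}
\noindent
In singlet extensions of the MSSM, the singlet Higgs bosons acquire $\tan\beta$-enhanced couplings to the $b$ quark and the $\tau$ lepton at one loop. We calculate all $\tan\beta$-enhanced 2-loop corrections to these couplings that involve a virtual singlet or singlino, in both the mnSSM and the NMSSM, for arbitrary superpartner masses well above the weak scale. They reach the per-cent level and cannot be obtained from MSSM results. We also show that a Peccei--Quinn Ward identity fixes the enhanced coupling of the singlet pseudoscalar in the mnSSM to all loop orders, and we compute the 2-loop violation of this relation in the NMSSM. As a consequence, the $b\bar b$ and $\tau^+\tau^-$ widths of a singlet-like pseudoscalar obey a sharp joint lower bound, which cannot be evaded by tuning the doublet--singlet mixing.

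\newpage

\section{Introduction}

The $\mu$-problem of the Minimal Supersymmetric Standard Model (MSSM) can be solved by replacing the $\mu$-parameter with the vacuum expectation value (VEV) of a singlet superfield $\widehat S$. The resulting superpotential has a Peccei--Quinn (PQ) symmetry. It is broken by a cubic singlet term in the NMSSM~\cite{EHT} and by tadpoles in the mnSSM~\cite{PP}.

At large $\tan\beta$, the masses of the down-type fermions receive enhanced threshold corrections proportional to $\mu$~\cite{HRS,CGNW}. Hodgkinson and Pilaftsis~\cite{HP} observed that the same 1-loop graphs couple the singlet Higgs bosons to $b\bar b$ and $\tau^+\tau^-$. They derived the effective Lagrangian and showed that these couplings may dominate the decays of the singlet pseudoscalar when its mixing with the doublets is set to zero.

Flavour violation was added in~\cite{HP2}. The most general effective Lagrangian is that of Crivellin and Yamada~\cite{CY}, who resum the 1-loop sfermion graphs to leading order in the doublet VEVs. The full 1-loop decay amplitudes are also known~\cite{DHPW}. At two loops, the threshold corrections have been studied in the MSSM~\cite{NS,MSSM2,GGMSS}, where the remaining uncertainty is quoted to be at the per-cent level~\cite{GGMSS}, and the SUSY-QCD terms have been carried over to the NMSSM~\cite{NMSSMCALC}. However, the singlet supermultiplet itself begins to propagate in the leading graphs at this order. Although 2-loop self-energies are available for generic theories~\cite{Martin}, these contributions have to our knowledge not been calculated.

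In this paper we calculate them. The result is given in~(\ref{eps2}). It corrects each of the gluino, stop, wino and bino graphs, and it contains a term proportional to $h_f^2A_f$ with no 1-loop counterpart. We also derive an identity between the singlet and doublet pseudoscalar vertices, (\ref{WI2}), which holds at every loop order. Finally, we extend the conclusion of~\cite{HP} about the pseudoscalar decays from zero mixing to arbitrary mixing, in the form of the sharp bound~(\ref{bound}). Our use of the PQ and $R$ symmetries to organize the enhanced terms follows~\cite{HRS}. The bound builds on the observation, made for the CP-even MSSM Higgs boson in~\cite{CMW}, that threshold corrections separate the zeros of the $b$ and $\tau$ couplings.

Section~2 contains the Ward identity and the 2-loop calculation. In Section~3 we discuss the size of the corrections and derive the bound. We conclude in Section~4. The loop integrals needed for degenerate masses are evaluated in Appendix~A.

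\section{Effective Yukawa Couplings}

We consider the superpotential
\begin{equation}
{\cal W}=h_t\,\widehat Q\!\cdot\!\widehat H_u\widehat U+h_b\,\widehat H_d\!\cdot\!\widehat Q\widehat D
+h_\tau\widehat H_d\!\cdot\!\widehat L\widehat E+\lambda\widehat S\,\widehat H_u\!\cdot\!\widehat H_d
+\begin{cases}t_F\widehat S&\text{(mnSSM)},\\ \frac{\kappa}{3}\widehat S^3&\text{(NMSSM)},\end{cases}
\end{equation}
with $A\cdot B=\epsilon_{ab}A^aB^b$ and $\epsilon_{12}=1$. Each cubic term appears in the soft potential multiplied by its $A$-parameter, with the signs of~\cite{EHT}. The mnSSM also has a soft tadpole $t_SS$. All parameters are real. The neutral fields are $H_d^0=\Phi_1^{0*}$ and $H_u^0=\Phi_2^0$, with
\begin{equation}
\Phi^0_{1,2}=\frac{v_{1,2}+\phi_{1,2}+ia_{1,2}}{\sqrt2}\,,\qquad
S=\frac{v_S+\phi_S+ia_S}{\sqrt2}\,.
\end{equation}
We write $\mu=\lambda v_S/\sqrt2$, $t_\beta=v_2/v_1$, $v^2=v_1^2+v_2^2$ and $\lh=\lambda^2/16\pi^2$.

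As in~\cite{HP}, the transition $f_L\to f_R$ for $f=b,\tau$ in constant Higgs fields is described by
\begin{equation}
\label{Lself}
-{\cal L}^f_{\rm self}=h_f\,\bar f_R\Big(\Phi_1^{0*}+\Delta_f[\Phi_1^0,\Phi_2^0,S]\Big)f_L+{\rm h.c.}
\end{equation}
Here $h_f\Delta_f$ is the sum of the one-particle-irreducible (1PI) chirality-flipping graphs, which we define in the Landau gauge and the $\overline{\rm DR}$ scheme. The vertices at zero Higgs momentum are
\begin{equation}
\Delta_f^{\phi_i}=\sqrt2\,\Big\langle\frac{\partial\Delta_f}{\partial\phi_i}\Big\rangle\,,\qquad
\Delta_f^{a_i}=i\sqrt2\,\Big\langle\frac{\partial\Delta_f}{\partial a_i}\Big\rangle\,,\qquad i=1,2,S\,.
\end{equation}
Graphs that are reducible in a Higgs line belong to the Higgs mixing matrices.

Let us specify the large-$t_\beta$ limit. At tree level, the doublet state $a=-s_\beta a_1+c_\beta a_2$ of mass $M_a$ mixes with $a_S$ through
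\begin{equation}
(M_P^2)_{12}=\frac{v}{v_S}\big(s_\beta c_\beta M_a^2-b_{\rm PQ}\big)\,,\qquad
b_{\rm PQ}=\begin{cases}\lambda t_F&\text{(mnSSM)},\\ 3\kappa\mu^2/\lambda&\text{(NMSSM)}.\end{cases}
\end{equation}
This gives a light pseudoscalar a coupling $(v/v_S)(1-t_\beta b_{\rm PQ}/M_a^2)$ in units of $m_f/v$. The radiative coupling can compete with it only if
\begin{equation}
\label{count}
b_{\rm PQ}={\cal O}(M_a^2/t_\beta)\,,\qquad \mu A_\lambda={\cal O}(M_a^2/t_\beta)\,.
\end{equation}
The second relation follows from the first, since $s_\beta c_\beta M_a^2-\mu A_\lambda$ equals $b_{\rm PQ}$ in the mnSSM and $b_{\rm PQ}/3$ in the NMSSM. We assume~(\ref{count}), which includes the zero-mixing scenarios of~\cite{HP}. We call a term in $\Delta_f$ {\em enhanced} if it survives the limit $t_\beta\to\infty$ at fixed $h_f$ and $M_a$.

\subsection{Pseudoscalar Yukawa Couplings to All Orders}

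The identities in this subsection hold for arbitrary masses and $t_\beta$. They also hold at any off-shell fermion momentum, which may be used as an infrared regulator.

Hypercharge invariance requires $\Delta_f\to e^{-i\alpha}\Delta_f$ when $\Phi_{1,2}\to e^{i\alpha}\Phi_{1,2}$. This gives the Goldstone-boson identity already noted in~\cite{HP},
\begin{equation}
\label{WI1}
v_1\Delta_f^{a_1}+v_2\Delta_f^{a_2}=\sqrt2\,\langle\Delta_f\rangle\,.
\end{equation}
Next consider the global PQ transformation
\begin{equation}
\label{PQ}
\widehat S\to e^{i\alpha}\widehat S\,,\qquad \widehat H_u\to e^{-i\alpha}\widehat H_u\,,\qquad
\widehat U\to e^{i\alpha}\widehat U\,,\qquad \xi\to e^{-in\alpha}\xi\,,
\end{equation}
where the spurion is $\xi=t_F$ with $n=1$, or $\xi=\kappa$ with $n=3$. The only term of the Lagrangian that changes is $t_SS$, and a term linear in a field does not enter any 1PI loop graph. The anomaly of~(\ref{PQ}) shifts constant $\theta$-angles, which have no effect in perturbation theory. Since $f_L$ and $f_R$ do not transform, $\Delta_f$ is invariant. Differentiating with respect to $\alpha$, with $\delta a_S=\alpha v_S$ and $\delta a_2=-\alpha v_2$, we obtain at every loop order
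\begin{equation}
\label{WI2}
v_S\Delta_f^{a_S}-v_2\Delta_f^{a_2}\;=\;i\sqrt2\,n\,\Big\langle\frac{\partial\Delta_f}{\partial\arg\xi}\Big\rangle
\;\equiv\;\eta_f\,v_2\Delta_f^{a_2}\,.
\end{equation}

To express the couplings in terms of the fermion mass, we define, as in~\cite{GHS},
\begin{equation}
\delta_f=\frac{t_\beta\,\Delta_f^{a_2}}{1+\Delta_f^{a_1}}\,.
\end{equation}
By~(\ref{WI1}), $\sqrt2\,m_f=h_fv_1(1+\Delta_f^{a_1})(1+\delta_f)$. The part of~(\ref{Lself}) linear in the CP-odd fields is
\[
\frac{h_f}{\sqrt2}\Big[(1+\Delta_f^{a_1})a_1+\Delta_f^{a_2}a_2+\Delta_f^{a_S}a_S\Big]\bar fi\gamma_5f
\;\supset\;\frac{m_f}{v}\sum_i g^P_{A_iff}\,A_i\,\bar fi\gamma_5f\,,
\]
where $a=\sum_iO^A_{1i}A_i$ and $a_S=\sum_iO^A_{2i}A_i$. Inserting~(\ref{WI2}) gives
\begin{equation}
\label{gP}
g^P_{A_iff}=\frac{1}{1+\delta_f}\bigg[-\Big(t_\beta-\frac{\delta_f}{t_\beta}\Big)O^A_{1i}
+\frac{v}{v_S}\,\delta_f\,(1+\eta_f)\,O^A_{2i}\bigg]\,.
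\end{equation}

The spurion $\xi$ occurs only in the Higgs potential and in the singlino terms. Hence $\eta_f$ receives no contribution, at any order, from graphs without internal Higgs-boson or singlino lines. In the mnSSM, $t_F$ enters only through the term $b_{\rm PQ}\,H_u\!\cdot\!H_d$ of the potential. Therefore $\eta_f$ vanishes identically for $t_F=0$ and any $t_S$, and it is not enhanced under~(\ref{count}). {\em In the mnSSM, the enhanced coupling of $a_S$ is thus $(v/v_S)\,\delta_f/(1+\delta_f)$ to all loop orders and to all orders in the Higgs VEVs.} The NMSSM needs more care, because $\kappa$ also sets the singlet masses. We return to it in Section~\ref{sec:NMSSM}.

The scaling $\Delta_f^{a_S}=(v_2/v_S)\Delta_f^{a_2}$ was found in~\cite{HP} for the gluino graph, and the charginos were expected to break it. They do so only for the CP-even vertices, as one can check directly. Under~(\ref{PQ}), the chargino mass matrix of~\cite{HP} changes as ${\cal M}\to{\cal M}\,{\rm diag}(1,e^{i\alpha})$, and the stop mixing term acquires a factor $e^{i\alpha}$. The sneutrino graph is proportional to the $(1,2)$ element of ${\cal M}^\dagger(k^2+{\cal M}{\cal M}^\dagger)^{-1}$. The stop graph is proportional to its $(2,2)$ element times the stop mixing term. Both are invariant.

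\subsection{Effective $b$-quark and $\tau$-lepton Yukawa Couplings at Two Loops}

We now take the sfermion masses, the gaugino masses and $M_a$ to be of order $M\gg v$, with arbitrary ratios. The higgsino mass $\mu$, and in the mnSSM the singlet scalar mass $m_S$, may lie anywhere between $v$ and $M$. We keep the enhanced terms at zero external momentum and to leading order in $v/M$. They can be written as
\begin{equation}
\label{epsdef}
\Delta_f=\lambda S^*\Phi_2^{0*}\,\epsilon_f\,,\qquad \delta_f=\mu t_\beta\,\epsilon_f\,,\qquad
\epsilon_f=\epsilon_f^{(1)}+\epsilon_f^{(2),\rm MSSM}+\lh\,\epsilon_f^{(2),S}\,.
\end{equation}
The term $\epsilon_f^{(2),\rm MSSM}$ consists of the 2-loop graphs of the MSSM with $\mu\to\lambda S$, which we do not recompute. Our task is to find $\epsilon_f^{(2),S}$.

We use Euclidean momenta, $\int_k=\int d^4k/\pi^2$, and the functions
\begin{align}
I(a,b,c)&=\int_k\frac{1}{(k^2+a)(k^2+b)(k^2+c)}\,,\\
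B_j(k^2;x,z)&=-\int_0^1dy\;y^j\,\ln\frac{y(1-y)k^2+(1-y)x+yz}{Q^2}\,,\qquad j=0,1,
\end{align}
where $Q$ is the renormalization scale. Let $m_L$ and $m_R$ be the soft masses of the superpartners of $f$, and $m_U$ that of the right-handed stop. We set $(Y_L,Y_R,c_f)=(\frac16,\frac13,1)$ for the $b$ quark and $(-\frac12,1,0)$ for the $\tau$ lepton. The known 1-loop result~\cite{CGNW,CY} is
\begin{align}
16\pi^2\epsilon_f^{(1)}={}&G_f+c_fh_t^2A_t\,I(m_L^2,m_U^2,\mu^2)-\tfrac32g^2M_2\,I(m_L^2,M_2^2,\mu^2)\nonumber\\
&-g'^2M_1\sum_{X=L,R}Y_X\,I(m_X^2,M_1^2,\mu^2)\,,\label{eps1}\\
G_f={}&\tfrac83c_fg_s^2M_3\,I(m_L^2,m_R^2,M_3^2)-2g'^2Y_LY_RM_1\,I(m_L^2,m_R^2,M_1^2)\,.
\end{align}

\subsubsection{Classification of the Graphs}

By~(\ref{count}), we may drop $t_F$. Every remaining term carries an overall factor $\mu$. An insertion of $A_\lambda$, or of the singlino mass $2\kappa\mu/\lambda$, at loop momenta of order $M$ then costs $\mu A_\lambda/M^2$ or $b_{\rm PQ}/M^2$, and is not enhanced. We may thus set $v_1=A_\lambda=t_F=\kappa=0$, except in the masses of light scalars, which cut off an infrared logarithm.

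The background then preserves an $R$ symmetry with $R(S)=R(H_u)=0$ and $R(H_d)=2$. The mass term of $f$ breaks this symmetry. Each graph must therefore contain a gaugino mass or a sfermion $A$-term.

Let us count $\mu$ as a mass, a cubic vertex as one coupling and a quartic vertex as two. A 2-loop graph for the vertex $H_u^\dagger\bar f_Rf_L$ has five couplings. An internal line of the singlet supermultiplet, including its auxiliary field, uses two powers of $\lambda$. The two external fermions end at different vertices in a 1PI graph, and these use two further couplings. Exactly one coupling is left. Together with the need to break the $R$ symmetry, this allows only the following classes:
\begin{itemize}
\item[(a)] Both external vertices emit a gaugino. The last coupling is the factor $h_f$ in the $F$-term $h_f\lambda S^*H_u^\dagger\tilde f_L\tilde f_R^*$.
\item[(b)] Both external vertices emit a higgsino, and the two sfermions meet at the $A_t$ vertex.
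\item[(c)] As in (b), but with the $A_f$ vertex.
\item[(d)] One external vertex emits a higgsino. The other emits a gaugino, which ends on a gaugino--higgsino--Higgs vertex.
\end{itemize}
In each class the sfermion and gaugino lines have their 1-loop form, and the factor $\lambda^2$ arises entirely within the Higgs sector.

\subsubsection{Green Functions of the Higgs Sector}

We write $H_u\!\cdot\!H_d=d_au^a$, with higgsinos $\tilde d_a$, $\tilde u^a$ and singlino $\tilde s$, and denote the background value of $u^\dagger_a$ by $\bar u_a$. In classes (b)--(d), an $h_f$ vertex emits $\tilde d_c$ with momentum $k$. The rest of the graph emits a higgsino with momentum $p$ and a scalar with momentum $l=p-k$. This pair is either $\tilde u^au^\dagger_b$ or $\tilde d_ad^{\dagger b}$. So only two Green functions are needed.

The chirality-flipping propagator for a fermion mass matrix ${\cal M}$ is ${\cal M}^\dagger(k^2+{\cal M}{\cal M}^\dagger)^{-1}$. For the higgsinos it is $\mu^*D_k$, with $D_k=(k^2+\mu^2)^{-1}$. There are three kinds of ${\cal O}(\lambda^2)$ correction.

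{\em (i) Higgsino self-energies.} Each higgsino has one singlet--higgsino loop and one singlino--doublet loop. These correct only the kinetic terms, so that $D_k\to(Z_uZ_dk^2+\mu^2)^{-1}$, with $Z_uZ_d=1+\lh\sigma(k^2)$ and
\begin{equation}
\sigma(k^2)=2B_1(k^2;\mu^2,m_S^2)+B_1(k^2;0,0)+B_1(k^2;0,M_a^2)\,.
\end{equation}

{\em (ii) Singlet exchange.} The emitted scalar $u^\dagger$ turns into a singlet through $\lambda^2|S|^2|u|^2$, which gives the mass-matrix element $(M_S^2)_{23}=\lambda^2v_2v_S$. For real $\langle S\rangle$, the mixed propagators are
\begin{equation}
\label{mixprop}
\langle\delta S^*u_b^\dagger\rangle=\langle\delta S\,u_b^\dagger\rangle=-\lambda\mu\,\bar u_b\,P(l)\,,\qquad
P(l)=\frac{1}{(l^2+M_{H_1}^2)(l^2+M_{H_2}^2)}\,.
\end{equation}
Here $M^2_{H_{1,2}}$ are the eigenvalues of the $(\phi_2,\phi_S)$ mass matrix, so this mixing is treated exactly. The singlet is absorbed on the higgsino line, which contributes $\lambda\,(p\!\cdot\!k\,\delta S^*-\mu^2\delta S)D_pD_k$. A term antisymmetric in $p$ and $k$ vanishes on integration.

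{\em (iii) Singlino exchange.} The emitted scalar is absorbed at the vertex $\lambda\tilde s\tilde d_au^a$ or $\lambda\tilde sd_a\tilde u^a$, and the singlino ends on the background vertex $\lambda\bar u_a\tilde s^\dagger\tilde d^{\dagger a}$. The massless singlino propagator cancels the numerator of the adjacent higgsino propagator, while the other higgsino flips its chirality. The fermion line is therefore $-\lambda^2\mu D_pD_k$. At $p=k$, this agrees with the expansion of $\mu/(k^2+\mu^2+\lambda^2u^\dagger u)$ in a constant field. If both emitted higgsinos are $\tilde d$, either one can be attached to the background vertex.

There are no other possibilities. A singlet line ends on the fermion line twice, as in (i), or once, as in (ii). If it does not end there at all, it corrects the external Higgs line, and so does the quartic $\lambda^2|d_au^a|^2$. A singlino line has a doublet scalar at each end. These scalars are either contracted with each other, as in (i), or not, as in (iii).

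Collecting the terms, with $\int_p\delta_{pk}=1$, we find
\begin{align}
\langle\tilde u^au_b^\dagger\,\tilde d_c\rangle={}&\mu\,\delta^a_c\bar u_b\Big\{\delta_{pk}\big[D_k-\lh k^2D_k^2\sigma(k^2)\big]
-\lh(p\!\cdot\!k-\mu^2)D_pD_kP(l)\Big\}\nonumber\\
&-\mu\,\delta^a_b\bar u_c\;\lh\,\frac{D_pD_k}{l^2}\,,\label{Gu}\\
\langle\tilde d_ad^{\dagger b}\,\tilde d_c\rangle={}&-\mu\,\big(\delta_a^b\bar u_c+\bar u_a\delta^b_c\big)\;\lh\,\frac{D_pD_k}{l^2+M_a^2}\,.\label{Gd}
\end{align}

\subsubsection{The 2-Loop Result}

The sfermion and gaugino propagators supply the weights
\begin{gather}
w_t=\frac{1}{(p^2+m_U^2)(k^2+m_L^2)}\,,\qquad w_f=\frac{1}{(p^2+m_R^2)(k^2+m_L^2)}\,,\nonumber\\
w_{iX}=\frac{1}{(k^2+M_i^2)(k^2+m_X^2)}
\end{gather}
in classes (b), (c) and (d), respectively. For any weight $w$ we define
\begin{align}
J_z[w]&=\int_p\int_k w\,\frac{D_pD_k}{l^2+z}\,,\qquad J_a\equiv J_{z=M_a^2}\,,\label{Jdef}\\
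K[w]&=\int_k w\big|_{p=k}\,k^2D_k^2\,\sigma(k^2)+\int_p\int_k w\,(p\!\cdot\!k-\mu^2)D_pD_kP(l)\,.\label{Kdef}
\end{align}
For $w=w_{iX}$, the $p$-integral in~(\ref{Jdef}) stands for its renormalized value $B_0(k^2;\mu^2,z)$. All other integrations converge.

It remains to contract the SU(2) indices. Let $q$ be the external fermion doublet.

In class (a), the product $S^*u^\dagger$ in the $F$-term is replaced by its expectation value. By~(\ref{mixprop}), this multiplies $G_f$ by $1-\lh L$, where
\begin{equation}
L=B_0(0;M_{H_1}^2,M_{H_2}^2)\,.
\end{equation}

In class (b), (\ref{Gu}) is contracted with $q^e\epsilon_{ea}\epsilon^{cb}$. This gives $-\bar uq$ on the structure $\delta^a_c\bar u_b$, which contains the 1-loop term, and $+\bar uq$ on $\delta^a_b\bar u_c$. The 1-loop integral $I$ thus becomes $I+\lh(J_0-K)$.

In class (c), (\ref{Gd}) is contracted with $q^a\delta^c_b$, which gives $(1+2)\,\bar uq$. In the normalization of class (b), the contribution is $+3\lh J_a$, with $h_f^2A_f$ in place of $h_t^2A_t$.

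In class (d), a gaugino with generator $T$ couples to $u^\dagger T\tilde u-\tilde d\,Td^\dagger$. The two Green functions together give
\[
(\bar uT)_c\,\big[I+\lh(J_a-K)\big]+({\rm tr}\,T)\,\bar u_c\;\lh(J_a-J_0)\,.
\]
The trace vanishes for the wino. For the bino, $({\rm tr}\,T)\,\bar u_c=2(\bar uT)_c$.

The overall factor of each class is fixed by~(\ref{eps1}). We arrive at our main result:
\begin{equation}
\label{eps2}
\boxed{\begin{aligned}
16\pi^2\epsilon_f^{(2),S}={}&-G_f\,L+c_fh_t^2A_t\,(J_0-K)[w_t]+3h_f^2A_f\,J_a[w_f]\\
&-\tfrac32g^2M_2\,(J_a-K)[w_{2L}]\\
&-g'^2M_1\sum_{X=L,R}Y_X\,(3J_a-2J_0-K)[w_{1X}]\,.
\end{aligned}}
\end{equation}

We have checked~(\ref{eps2}) in two ways. First, $h_f\langle\Delta_f\rangle$ must be independent of $Q$ at this order. The $\lambda^2$ terms of the 1-loop renormalization group equations~\cite{EHT} give
\begin{equation}
\frac{d\ln(h_f\mu v_2)}{d\ln Q^2}=\lh\,,\qquad \frac{d\ln h_t^2}{d\ln Q^2}=\lh\,,\qquad \frac{d\ln\mu^2}{d\ln Q^2}=2\lh\,.
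\end{equation}
With $I'=\mu^2\partial I/\partial\mu^2$, the 1-loop terms of classes (a), (b) and (d) therefore vary by $\lh$ times $G_f$, $2I+2I'$ and $I+2I'$. The explicit derivatives of $L$, $K$ and $J_z[w_{iX}]$ with respect to $\ln Q^2$ are $1$, $2I+2I'$ and $I$, while $J_z[w_t]$ and $J_z[w_f]$ do not depend on $Q$. The scale dependence cancels in each term.

The second check tests a finite part. Take the Higgs sector to be supersymmetric, so that both doublets have mass $\mu$ and the singlet is massless, and set $k=0$. The correction to the wino vertex contained in $J_a-K$ becomes
\begin{equation}
\lh\int_p\Big(D_p^2+\frac{\mu^2D_p^2}{p^2}\Big)=\lh\int_p\frac{1}{p^2(p^2+\mu^2)}\,.
\end{equation}
Supersymmetry requires this to equal the correction to the K\"ahler metric of $H_u$. It does, because the 1-loop K\"ahler potential~\cite{Brignole} is $(32\pi^2)^{-1}\int_pp^{-2}\,{\rm Tr}\ln(1+{\cal M}^\dagger{\cal M}/p^2)$, and ${\cal M}^\dagger{\cal M}$ has two $u$-dependent eigenvalues, both equal to $\mu^2+\lambda^2u^\dagger u$.

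\subsection{Peccei--Quinn Breaking in the NMSSM}
\label{sec:NMSSM}

We now evaluate $\eta_f$ in the NMSSM, in the same approximation. As explained above, an enhanced dependence on $\kappa$ can only come from loop momenta far below $M$. At such momenta, the heavy part of a graph shrinks to a local operator. The $Z_3$ symmetry of the NMSSM allows just one down-type Yukawa operator of dimension five, namely $\epsilon_f^{(1)}h_f\lambda S^*H_u^\dagger\bar f_Rf_L$, and it is PQ invariant. Its singlet leg can be closed into a loop only with its $H_u$ leg, since the tree-level couplings of the light neutral scalars to $f$ vanish as $t_\beta\to\infty$.

For $\Phi_1=0$, the only PQ-violating term of the potential is $\frac13\kappa A_\kappa S^3+{\rm h.c.}$, which gives the pseudoscalar its mass, $M_{A_1}^2=-3\kappa A_\kappa\mu/\lambda$. A small phase $\vartheta=\arg\kappa$ adds the mixing term $\frac23\vartheta M_{A_1}^2\,\phi_Sa_S$ to the potential. Hence
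\begin{equation}
\langle a_S\phi_2\rangle=\tfrac23\,\vartheta\,M_{A_1}^2\,\lh\,v_2v_S\;I(M_{A_1}^2,M_{H_1}^2,M_{H_2}^2)\,,
\end{equation}
and $\Delta_f$ changes by $-\frac i2\lambda\epsilon_f^{(1)}\langle a_S\phi_2\rangle$. Using~(\ref{WI2}) with $n=3$ and $\Delta_f^{a_2}=\mu\epsilon_f^{(1)}$, we find
\begin{equation}
\label{eta}
\eta_b=\eta_\tau\equiv\eta=\frac{\lambda^2}{8\pi^2}\,M_{A_1}^2\,I(M_{A_1}^2,M_{H_1}^2,M_{H_2}^2)\,.
\end{equation}
The violation of the scaling relation is flavour universal, and it vanishes for a massless pseudoscalar. Since $I$ decreases in each argument and $I(x,x,x)=1/2x$, we have $0\le\eta\le\lambda^2/16\pi^2$ whenever $M_{A_1}\le M_{H_{1,2}}$. At one loop, the enhanced vertices do not depend on the singlet self-interactions~\cite{CY}. Equation~(\ref{eta}) shows that this property is lost at two loops.

\section{Phenomenological Discussion}

\subsection{Heavy Superpartners and Light Higgsinos}

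The factor $v/v_S$ in~(\ref{gP}) is largest for light higgsinos. We therefore consider $\mu,\,m_S,\,M_{H_{1,2}}\ll M$, and set the sfermion masses, the gaugino masses, $M_a$ and $Q$ equal to $M$. With the integrals of Appendix~A, (\ref{eps1}) and~(\ref{eps2}) become
\begin{align}
16\pi^2M\epsilon_b^{(1)}&=\tfrac43g_s^2+h_t^2\frac{A_t}{M}-\tfrac32g^2-\tfrac59g'^2\,,\qquad
16\pi^2M\epsilon_\tau^{(1)}=-\tfrac32g^2\,,\label{deg1}\\
\epsilon_f^{(2),S}&=-L\,\epsilon_f^{(1)}+\frac{1}{16\pi^2M}\bigg[c_f\Big(\frac{2\pi^2}{3}-5\Big)h_t^2\frac{A_t}{M}
+\frac{\pi^2}{4}\,(g^2+g'^2)\nonumber\\
&\hspace{4.2cm}+\Big(6\sqrt3\,{\rm Cl}_2\big(\tfrac\pi3\big)-\frac{\pi^2}{2}\Big)h_f^2\frac{A_f}{M}\bigg]\,,\label{deg2}
\end{align}
where ${\rm Cl}_2$ is the Clausen function. The coefficients of the $A_t$ and $A_f$ terms are $1.58$ and $5.61$.

In this limit, $\epsilon_f$ depends on $\phi_S$ only through $L$. The two singlet vertices are then
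\begin{align}
\Delta_f^{a_S}&=\frac{v_2}{v_S}\,\mu\,\epsilon_f\,(1+\eta)\,,\\
\Delta_f^{\phi_S}&=\frac{v_2}{v_S}\,\mu\,\epsilon_f\bigg[1+\lh\,v_S\sum_{i=1,2}
I(M_{H_i}^2,M_{H_1}^2,M_{H_2}^2)\,\frac{\partial M_{H_i}^2}{\partial\phi_S}\bigg]\,,
\end{align}
with $\eta=0$ in the mnSSM. The derivatives are taken at fixed Lagrangian parameters, and equal the trilinear couplings $\phi_SH_iH_i$.

As an example, take $\lambda=0.7$, $M=2$~TeV, $M_{H_1}=125$~GeV and $M_{H_2}=600$~GeV. Then $\lh\approx0.0031$ and $L\approx3.3$, so the first term of~(\ref{deg2}) lowers $\epsilon_b$ and $\epsilon_\tau$ by about $1\%$. For $A_\tau=0$, the total singlet correction to $\epsilon_\tau$ is about $-1.7\%$. The new terms are thus comparable to the uncertainty quoted for the MSSM result~\cite{GGMSS}.

\subsection{Mixing in the mnSSM and the NMSSM}

By adjusting the mixing, one can cancel the coupling~(\ref{gP}) of $A_1$ to any single fermion. It is natural to ask whether the radiative couplings can be hidden altogether in this way. In both models $\eta_b=\eta_\tau$, to the accuracy stated above. The term $t_\beta O^A_{11}$ can therefore be eliminated from~(\ref{gP}), which leaves the sum rule
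\begin{equation}
\label{sumrule}
(1+\delta_b)\,g^P_{A_1bb}-(1+\delta_\tau)\,g^P_{A_1\tau\tau}=(\delta_b-\delta_\tau)\,N\,,\qquad
N=\frac{v}{v_S}(1+\eta)\,O^A_{21}+\frac{O^A_{11}}{t_\beta}\,.
\end{equation}
For a singlet-like state, by which we mean $|O^A_{11}|\ll\min(1,t_\beta v/v_S)$, we have $|N|\simeq v/v_S$ whatever the value of $t_\beta O^A_{11}$.

Above the $b\bar b$ threshold, the effective Lagrangian gives the widths $\Gamma_f=\Gamma_f^0\,(g^P_{A_1ff})^2$, where $\Gamma_f^0$ is the width for unit coupling. Applying the Cauchy--Schwarz inequality to~(\ref{sumrule}), we obtain for every mixing angle
\begin{equation}
\label{bound}
\Gamma_b+\Gamma_\tau\;\ge\;\frac{N^2\,(\delta_b-\delta_\tau)^2}{(1+\delta_b)^2/\Gamma_b^0+(1+\delta_\tau)^2/\Gamma_\tau^0}\;.
\end{equation}
Equality holds when $\sum_{f=b,\tau}\Gamma_f^0\,g^P_{A_1ff}/(1+\delta_f)=0$. This is one linear condition on $(O^A_{11},O^A_{21})$, and its solution has $O^A_{11}={\cal O}(1/t_\beta)$. The bound is therefore attained by a singlet-like state. Since the mixing angle is arbitrary, loop corrections to the CP-odd mass matrix do not affect the argument.

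The bound matters for the decay $A_1\to\gamma\gamma$, for which branching ratios of $80$--$90\%$ have been reported at small mixing~\cite{GK}. For a singlet-like state with $M_{A_1}\ll2|\mu|$, the higgsino loop gives $\Gamma_{\gamma\gamma}=\alpha_{\rm em}^2M_{A_1}^3/(64\pi^3v_S^2)$. Well above the fermion thresholds, $\Gamma_\tau^0=m_\tau^2M_{A_1}/(8\pi v^2)$ and $r=\Gamma^0_\tau/\Gamma^0_b\approx0.1$. Hence
\begin{equation}
\label{ratio}
\frac{\Gamma_b+\Gamma_\tau}{\Gamma_{\gamma\gamma}}\;\gtrsim\;\frac{8\pi^2m_\tau^2}{\alpha_{\rm em}^2M_{A_1}^2}\;
\frac{(\delta_b-\delta_\tau)^2}{(1+\delta_\tau)^2+r\,(1+\delta_b)^2}\;.
\end{equation}
The prefactor is $(2.2~{\rm TeV}/M_{A_1})^2$ and does not depend on $\lambda$. At $M_{A_1}=60$~GeV, the diphoton mode can dominate only if $|\delta_b-\delta_\tau|\lesssim0.03$.

For illustration, we evaluate~(\ref{deg1}) with $M=2$~TeV, $A_t=2M$, $\mu=300$~GeV, $t_\beta=50$ and $(g_s^2,h_t^2,g^2,g'^2)=(1.05,0.7,0.4,0.13)$. This gives $\delta_b\approx0.10$ and $\delta_\tau\approx-0.03$. The ratio~(\ref{ratio}) is then at least about $20$ at $M_{A_1}=60$~GeV. The diphoton branching ratio stays below about $5\%$ however the mixing is tuned. The bound gives no information if $\delta_b=\delta_\tau$, which can occur for negative $A_t$.

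\section{Conclusions and Future Directions}

We have extended the effective Lagrangian for the radiative Yukawa couplings of supersymmetric Higgs singlets beyond one loop. The enhanced 2-loop graphs with a virtual singlet or singlino reduce to two Green functions of the Higgs sector, and their sum is~(\ref{eps2}). The enhanced coupling of the singlet pseudoscalar is $(v/v_S)\,\delta_f/(1+\delta_f)$ to all orders in the mnSSM. In the NMSSM, it is multiplied at two loops by the universal factor $1+\eta$ of~(\ref{eta}). These relations imply the sharp bound~(\ref{bound}): unless $\delta_b=\delta_\tau$, no choice of mixing decouples a singlet-like pseudoscalar from both $b\bar b$ and $\tau^+\tau^-$.

Our results refer to zero Higgs momentum, and the 2-loop terms are of leading order in $v/M$ and $1/t_\beta$. For precise widths they should be combined with the MSSM 2-loop terms and with the non-enhanced, momentum-dependent 1-loop corrections~\cite{DHPW}. The Green functions~(\ref{Gu}) and~(\ref{Gd}) do not depend on the sfermion spectrum. They could therefore also be used to extend the calculation to flavour- and CP-violating soft terms, with applications to $B$-meson decays and electric dipole moments.

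\appendix
\section{Loop Integrals for Degenerate Masses}

We set $M=Q=1$ and $t=k^2$, so that $\int_k=\int_0^\infty t\,dt$. We neglect $\mu$ and $m_S$, and keep $M_{H_{1,2}}$ only in logarithms. The table lists the 1-loop functions and their averages $\overline F=\int_0^\infty dt\,F/(1+t)^2$.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lll}
\hline
$F$ & explicit form & $\overline F$\\ \hline
$B_1(t;0,0)$ & $1-\frac12\ln t$ & $1$\\
$B_1(t;0,1)$ & $1+\frac{1}{2t}-\frac{(1+t)^2}{2t^2}\ln(1+t)$ & $0$\\
$B_0(t;0,0)$ & $2-\ln t$ & $2$\\
$B_0(t;0,1)$ & $2-\frac{1+t}{t}\ln(1+t)$ & $2-\pi^2/6$\\ \hline
\end{tabular}
\end{center}
The first term of~(\ref{Kdef}) is thus $\overline\sigma=3$ for every weight, and
\begin{equation}
J_0[w_{iX}]=2\,,\qquad J_a[w_{iX}]=2-\frac{\pi^2}{6}\,.
\end{equation}
The angular average of $1/l^2$ is $1/\max(p^2,k^2)$, so that
\begin{equation}
J_0[w_t]=2\int_0^\infty dt\,\frac{\ln(1+t)}{t(1+t)}=\frac{\pi^2}{3}\,.
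\end{equation}
Partial fractions give $J_a[w_f]={\sf I}(0,0,1)-2\,{\sf I}(0,1,1)+{\sf I}(1,1,1)$, where ${\sf I}$ is the renormalized 2-loop vacuum integral~\cite{FJJ}. Its subtraction terms cancel in this combination. The three values are $-\frac52-\frac{\pi^2}{6}$, $-5$ and $-\frac{15}{2}+2\sqrt3\,{\rm Cl}_2(\frac\pi3)$, and so
\begin{equation}
J_a[w_f]=2\sqrt3\,{\rm Cl}_2\big(\tfrac\pi3\big)-\frac{\pi^2}{6}\,.
\end{equation}

For the second term of~(\ref{Kdef}), a Feynman parameter turns $P(l)$ into $(l^2+\omega)^{-2}$, where the average of $-\ln\omega$ over that parameter is $L$. For small $\omega$,
\begin{align}
F_x(t)&\equiv\int_p\frac{p\cdot k}{(p^2+x)(l^2+\omega)^2}=\int_0^1\frac{t\,y^2\,dy}{(1-y)(yt+x)+y\omega}\nonumber\\
&\to\frac{t}{t+x}\ln\frac{t+x}{\omega}-1+\frac{x^2}{t(t+x)}\ln\Big(1+\frac tx\Big)\,.
\end{align}
For the gaugino weights we need $\overline{F_0}=L-1$. For $w_t$ we need
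\begin{equation}
\int_0^\infty\!dt\,\frac{F_0-F_1}{1+t}=\int_0^\infty\!\frac{dt}{(1+t)^2}
\Big[\ln\frac t\omega-t\ln\Big(1+\frac1t\Big)-\frac{\ln(1+t)}{t}\Big]=L+2-\frac{\pi^2}{3}\,.
\end{equation}
Therefore
\begin{equation}
K[w_{iX}]=L+2\,,\qquad K[w_t]=L+5-\frac{\pi^2}{3}\,.
\end{equation}
Inserting these values into~(\ref{eps1}) and~(\ref{eps2}), with $I(1,1,1)=\frac12$, $I(1,1,0)=1$ and $Y_L+Y_R=\frac12$, gives~(\ref{deg1}) and~(\ref{deg2}).

\end{document}
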